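\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cloc}{\mathcal{C}_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Two-layer waves via particle paths]{Large-amplitude waves with piecewise constant vorticity: a short proof via particle paths}
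\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doak, Matthies, Sewell and Wheeler constructed global curves of steady periodic Euler flows in a channel containing two layers of constant vorticity. Their curves end either with stagnation on the interface or with the degeneration of a conformal map. We give a short proof of their theorem, in the stronger form that stagnation is always approached. Parametrising the interface by the travel time of a fluid particle turns the problem into a nonlinear eigenvalue problem for a compact operator on continuous functions of one variable. The Fredholm property is then automatic, monotonicity follows from the simplicity of a principal eigenvalue, and uniqueness of particle paths keeps the interface away from itself and from the walls. Overhanging interfaces and interior stagnation points are allowed throughout.
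\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the simplest free boundary problems for the steady two-dimensional Euler equations are those in which the vorticity takes two values, one on each side of an unknown curve. Rotating vortex patches are one example, and waves on a vorticity interface in a channel are another. Solutions close to a circular or flat state can be found by perturbation. It is harder to follow them to large amplitude and to say what happens at the end of the family, since the curve might overturn, lose regularity, or run into itself or a wall.

For periodic waves in a channel, this was done by Doak, Matthies, Sewell and Wheeler~\cite{DMSW}, who map both layers onto a fixed strip and study the resulting elliptic system. Here we reprove and sharpen their theorem without transforming the layers. We use instead that the interface is a particle path of a velocity field whose modulus of continuity does not depend on the shape of the interface.

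\subsection{Statement of the main result}

Let a curve $\Gamma$ divide the channel $\R\times(0,1)$ into a lower layer $\Omega_0$, adjacent to $Y=0$, and an upper layer $\Omega_1$, adjacent to $Y=1$. It need not be a graph. Given a wavenumber $k>0$, write $L=2\pi/k$. The problem is to find $\Gamma$ and a velocity field $(U,V)$, both $L$-periodic in $X$, such that
\begin{subequations}\label{eq:euler}
\begin{alignat}{2}
 &U_X+V_Y=0,\quad U_Y-V_X=\omega_i &\qquad&\text{in }\Omega_i,\ i=0,1,\label{eq:euler:bulk}\\
 &(U,V)\text{ is continuous and tangent to }\Gamma &&\text{on }\Gamma,\label{eq:euler:int}\\
 &V=0 &&\text{on }Y=0\text{ and }Y=1,\label{eq:euler:wall}\\
 &\operatorname{Area}\bigl(\Omega_0\cap\{0<X<L\}\bigr)=LH.\label{eq:euler:area}
\end{alignat}
\end{subequations}

\begin{thm}\label{thm:main}
Let $k>0$, $H\in(0,1)$ and $\omega_0-\omega_1=1$. Then \eqref{eq:euler} has a continuous curve of solutions, parametrised by $\tau\in[0,\infty)$, for which the following hold.
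\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{main:conf} For every $\tau$ there are $h_0,h_1>0$ and conformal bijections
\[
(\hat X_0,\hat Y_0)\colon\R\times(0,h_0)\to\Omega_0,\qquad
(\hat X_1,\hat Y_1)\colon\R\times(h_0,h_0+h_1)\to\Omega_1,
\]
with $\hat X_i-x/k$ and $\hat Y_i$ both $2\pi$-periodic in $x$. They extend to $C^1$ diffeomorphisms of the closures.
\item\label{main:limit} The solution at $\tau=0$ is independent of $X$. No solution on the curve has a stagnation point on $\Gamma$, but
\begin{equation}\label{eq:stag}
\inf_\Gamma\,(U^2+V^2)\longrightarrow0\qquad\text{as }\tau\to\infty.
\end{equation}
In particular, the quantity
\begin{equation}\label{eq:old}
\min_{i=0,1}\Big\{\frac1{\sup_{y=h_0}|\nabla\hat Y_i|},\ \inf_{y=h_0}|\nabla\hat Y_i|,\ \inf_\Gamma\,(U^2+V^2)\Big\}
\end{equation}
is positive and tends to $0$.
\item\label{main:sym} For every $\tau$, the reflection $X\mapsto-X$ preserves $\Omega_0$, $\Omega_1$, $\Gamma$ and $U$, and changes the sign of $V$.
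\item\label{main:mono} For every $\tau>0$ we have $V<0$ in $(0,\pi/k)\times(0,1)$, and $\partial_x\hat Y_i(x,h_0)<0$ for $0<x<\pi$.
\end{enumerate}
\end{thm}

Continuity means that, for each $\alpha\in(0,1)$, the velocity depends continuously on $\tau$ in $C^{0,\alpha}$ of the closed channel, and a regular parametrisation of $\Gamma$ does so in $C^{1,\alpha}$. Appendix~\ref{sec:smooth} deduces that the conformal maps and the velocity in each layer are continuous in H\"older norms of every order.

Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{DMSW}.\footnote{We have corrected two misprints in that statement. It has $2\pi x/k$ in place of the $x/k$ used in \cite[Section~2.1]{DMSW}, and $\hat Y_i(h_0,x)$ in place of $\partial_x\hat Y_i(x,h_0)$. The assumption $k>0$ is implicit there.} The limit \eqref{eq:stag} is new: in \cite{DMSW} only the minimum \eqref{eq:old} is shown to vanish, which leaves room for an interface that approaches a wall without stagnating.

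\subsection{On the reformulation as an eigenvalue problem}

Put $W=U+iV$. The kinematic condition in \eqref{eq:euler:int} constrains only the direction of the tangent to $\Gamma$. We use the freedom of parametrisation to prescribe its length as well, and look for a curve $z(t)$ with
\begin{equation}\label{eq:path}
\mu z'=W(z),\qquad z(t+2\pi)=z(t)+L.
\end{equation}
Here $\mu>0$, and $2\pi/\mu$ is the time a particle on $\Gamma$ takes to travel one wavelength. Since the vorticity is bounded, $W$ is log-Lipschitz, with a constant independent of $\Gamma$. The proof rests on three observations.

First, $W(z)$ is more regular than $z'$, so \eqref{eq:path} has the form $\mu w=K(w)$ with $K$ compact. This replaces the system for nine functions in \cite{DMSW}, the computer algebra used to check its Lopatinskii condition, and the homotopy used to find its index.

Second, the imaginary part of \eqref{eq:path} says that $\Im z'$ is an eigenfunction of a symmetric integral operator with positive kernel. The wave is monotone when $\mu$ is the largest eigenvalue, and the spectral gap makes this property persist. This replaces the nodal analysis by the Hopf and Serrin lemmas.

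Third, as long as $\mu$ stays away from zero, limits of interfaces are again trajectories of log-Lipschitz fields. Such trajectories cannot stop, cross themselves or reach a wall. This replaces the inductive Schauder estimates and forces $\mu\to0$. Computing the circulation along $\Gamma$ then gives \eqref{eq:stag}.

As in \cite{DMSW}, we rely on abstract local and analytic global bifurcation theory. The other outside results we need are classical: Osgood's uniqueness criterion and, to express the conclusions in conformal variables, the mapping theorem for doubly connected domains. The method does use the continuity of the velocity across $\Gamma$, whereas the coordinates of \cite{DMSW} are designed to handle other interface conditions too.

\subsection{Related work}

Small solitary waves for this model were found by Matthies, Sewell and Wheeler~\cite{MSW}. From \cite{DMSW} we take the problem, the bifurcation point, and the general plan of combining analytic continuation with a nodal property and a compactness statement. We know of no other proof of their theorem. Fan, Mao and Wang~\cite{FMW} treat two layers beneath a free surface by flattening each layer, and show that closed loops of solutions do occur in that setting.

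For vortex patches, global curves were obtained by Hassainia, Masmoudi and Wheeler~\cite{HMW} and by Garc\'ia and Haziot~\cite{GH}, using boundary integral equations in a conformal parametrisation. Huang, Tong and Zheng~\cite{HTZ} construct rotating patches with corners by a different fixed-point argument.

The ingredients of our proof have their own histories. Writing the velocity as a logarithmic potential on the interface is the contour dynamics of Zabusky, Hughes and Roberts~\cite{ZHR}. Travel time appears as a boundary coordinate in Dritschel's work on vortex equilibria~\cite{Dritschel}, and the numerical method of Luzzatto-Fegiz and Williamson~\cite{LW} uses a related inverse-velocity discretisation. Ambrose, Strauss and Wright~\cite{ASW} continue overhanging interfacial waves by means of an ``identity plus compact'' formulation, in which the compactness comes from surface tension. Positive kernels have long been used to obtain monotone water waves, for instance in \cite{KN}, and Lemma~\ref{lem:perron} is a case of Jentzsch's theorem~\cite{Jentzsch}. The log-Lipschitz estimate and its use for particle paths are familiar from Yudovich's theory~\cite{Yudovich}. Our contribution is to see that, in the travel-time parametrisation, these tools settle the whole global problem.

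\subsection{Outline of the paper}

Section~\ref{sec:prelim} sets up the eigenvalue problem and quotes the continuation theorem. Its two hypotheses are checked in Sections~\ref{sec:fredholm} and~\ref{sec:local}. Section~\ref{sec:nodal} shows that the resulting waves are monotone, and Section~\ref{sec:compact} proves that they approach stagnation and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We identify $(X,Y)$ with $p=X+iY$, and write $\avg{f}$ for the mean of a function on $\T=\R/2\pi\Z$. Constants $C$ depend only on $k$, $H$ and $\omega_0$. Analytic always means real-analytic.

\subsection{Reformulation}

Our unknown lies in the real Banach space
\[
\cX=\{w\in C(\T;\Cx) : w(-t)=\overline{w(t)},\ \avg{w}=0\}
\]
with the supremum norm. Each $w\in\cX$ determines a curve $z=\xi+i\eta\colon\R\to\Cx$ through
\begin{equation}\label{eq:z}
z'=\frac1k+w,\qquad \xi(0)=0,\qquad k\avg{\eta\xi'}=H.
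\end{equation}
Since $k\avg{\xi'}=1$, the last condition just fixes the additive constant in $\eta$. The map $w\mapsto z-t/k$ is a continuous quadratic polynomial from $\cX$ to $C^1(\T;\Cx)$, and
\begin{equation}\label{eq:sym}
z(t+2\pi)=z(t)+L,\qquad z(-t)=-\overline{z(t)}.
\end{equation}
The admissible set is
\[
\cO=\{w\in\cX : z\text{ is injective, and } z'\ne0\text{ and }0<\eta<1\text{ everywhere}\}.
\]
It contains $w=0$, for which $z=t/k+iH$.

Let $w\in\cO$. If $\xi(t)=0$ then $z(-t)=z(t)$, and if $\xi(t)=\pi/k$ then $z(2\pi-t)=z(t)$. By injectivity neither happens for $0<t<\pi$. As $\xi(0)=0$ and $\xi(\pi)=\pi/k$, it follows that
\begin{equation}\label{eq:R}
z(t)\in R:=(0,\pi/k)\times(0,1)\qquad\text{for }0<t<\pi.
\end{equation}
The curve $\Gamma=z(\R)$ divides the channel into symmetric periodic layers $\Omega_0$ and $\Omega_1$, with $\Omega_0$ on its right. By Green's formula one period of $\Omega_0$ has area $2\pi\avg{\eta\xi'}=LH$, which is \eqref{eq:euler:area}.

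We recover the velocity by the method of images. Let $\Lambda=L\Z+2i\Z$, and let $g$ be a Green's function of the torus $\Cx/\Lambda$, so that $-\Delta g=\delta_0-1/(2L)$. It is even in both $X$ and $Y$. Off $\Lambda$ it has constant Laplacian and is therefore analytic. For the same reason,
\begin{equation}\label{eq:g}
r(p):=g(p)+\frac1{2\pi}\log|e^{ikp}-1|\quad\text{is analytic in }|Y|<2.
\end{equation}
Let $\omega$ equal $\omega_i$ in $\Omega_i$, and extend it to be odd in $Y$ and $\Lambda$-periodic. With $*$ denoting convolution on the torus, set
\[
\psi=-g*\omega,\qquad B_w=\psi_Y-i\psi_X.
\]
Then $\Delta\psi=\omega$. Moreover $\psi$ is even in $X$, odd in $Y$ and periodic, so it vanishes on both walls. Thus $B_w$ satisfies \eqref{eq:euler:bulk} and \eqref{eq:euler:wall}, and $B_w(-\bar p)=\overline{B_w(p)}$.

\begin{lem}\label{lem:loglip}
For all $w\in\cO$ and all $p,q\in\Cx$ with $\rho=|p-q|>0$,
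\[
|B_w(p)|\le C,\qquad |B_w(p)-B_w(q)|\le C\rho\,(1+|\log\rho|).
\]
\end{lem}
\begin{proof}
We have $|\omega|\le C$, and $|\nabla^jg|\le C\dist(\cdot,\Lambda)^{-j}$ for $j=1,2$ by \eqref{eq:g}. So $\nabla g$ is integrable, which gives the first bound and reduces the second to small $\rho$. Split the integral of $|\nabla g(p-\cdot)-\nabla g(q-\cdot)|$ over the torus into two parts. The disc of radius $2\rho$ about $p$ contributes at most $C\rho$. By the mean value theorem the rest contributes at most $C\rho\int_\rho^C ds/s$.
\end{proof}

By symmetry $\avg{B_w\circ z}$ is real, and
\[
K(w)=B_w\circ z-\avg{B_w\circ z}
\]
belongs to $\cX$. The equation we shall solve is
\begin{equation}\label{eq:main}
\mu w=K(w),\qquad (w,\mu)\in\cO\times(0,\infty).
\end{equation}

\subsection{Physical solutions and shear flows}

\begin{lem}\label{lem:physical}
Let $(w,\mu)$ solve \eqref{eq:main}, and put
\begin{equation}\label{eq:W}
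W=U+iV=B_w-\avg{B_w\circ z}+\mu/k.
\end{equation}
Then \eqref{eq:path} holds, and $\Gamma$ and $(U,V)$ solve \eqref{eq:euler}. This solution has the symmetries in Theorem~\ref{thm:main}\ref{main:sym} and no stagnation point on $\Gamma$.
\end{lem}
\begin{proof}
Adding a real constant to $B_w$ preserves its continuity, its symmetry, \eqref{eq:euler:bulk} and \eqref{eq:euler:wall}. On the interface, $W(z)=K(w)+\mu/k=\mu z'$ is tangent to $\Gamma$ and non-zero.
\end{proof}

If $w\in\cO$ is real-valued, then $\Gamma$ is the line $Y=H$ and $B_w$ depends only on $Y$. Hence
\begin{equation}\label{eq:flat}
K(w)=0\qquad\text{for all real-valued }w\in\cO.
\end{equation}
So $(0,\mu)$ solves \eqref{eq:main} for every $\mu>0$, and these are the only solutions with $\eta'\equiv0$. They are the shear flows $W=\mu/k+\omega_i(Y-H)$.

\subsection{An abstract continuation theorem}

We use the analytic global bifurcation theory of Dancer~\cite{Dancer} and Buffoni and Toland~\cite{BT}, in the form given by Chen, Walsh and Wheeler \cite[Theorem~6.1]{CWW}; see also \cite[Theorem~B.1]{HW}. We take their parameter interval to be $(0,\infty)$ and move their base point from $0$ to $\zeta_*$.

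\begin{thm}\label{thm:abstract}
Let $\cU$ be an open subset of a Banach space, let $\zeta_*\in\partial\cU$, and let $\cF=\cF(\zeta,A)$ be an analytic map from $\cU\times(0,\infty)$ to a Banach space. Assume that
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{hyp:fred} $D_\zeta\cF$ is Fredholm of index $0$ at every zero of $\cF$;
\item\label{hyp:loc} there is a continuous curve of zeros $\Cloc=\{(\tilde\zeta(A),A):0<A<\eps\}$, along which $D_\zeta\cF$ is invertible, with $\tilde\zeta(A)\to\zeta_*$ as $A\to0$.
\end{enumerate}
Then $\Cloc$ extends to a continuous curve of zeros $(\zeta(\tau),A(\tau))$, $0<\tau<\infty$, which tends to $(\zeta_*,0)$ as $\tau\to0$ and lies outside $\Cloc$ for all large $\tau$. Writing
\[
N(\tau)=\|\zeta(\tau)\|+\frac1{\dist(\zeta(\tau),\partial\cU)}+A(\tau)+\frac1{A(\tau)},
\]
one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{alt:blow} $N(\tau)\to\infty$ as $\tau\to\infty$;
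\item\label{alt:noncompact} there are $\tau_n\to\infty$ such that $N(\tau_n)$ is bounded but $\zeta(\tau_n)$ has no convergent subsequence.
\end{enumerate}
\end{thm}

Our parameter $A$ will be the amplitude of the wave, which is the bounded linear functional
\[
\ell(w)=\eta(0)-\eta(\pi)=-\int_0^\pi\Im w\,dt.
\]
Accordingly we put $\zeta=(w,\mu)\in\cX\times\R$ and
\begin{equation}\label{eq:F}
\cU=\{(w,\mu)\in\cO\times(0,\infty):\ell(w)>0\},\qquad
\cF(\zeta,A)=\bigl(\mu w-K(w),\ \ell(w)-A\bigr).
\end{equation}

\section{Fredholm properties}\label{sec:fredholm}

To see how $K$ depends on $w$, we use the contour dynamics formula for the channel.

\begin{lem}\label{lem:contour}
There is a real polynomial $P$ such that, for all $w\in\cO$ and $0<Y<1$,
\begin{equation}\label{eq:contour}
B_w(p)=P(Y)+\int_{-\pi}^{\pi}\Big(g\big(p-z(s)\big)\,z'(s)+g\big(p-\overline{z(s)}\big)\,\overline{z'(s)}\Big)\,ds.
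\end{equation}
\end{lem}
\begin{proof}
As distributions, $B_w=g*\nu$ with $\nu=(i\partial_X-\partial_Y)\omega$. The function $\omega$ drops by $1$ from the lower side of $\Gamma$ to the upper side, and likewise across the mirror image of $\Gamma$. By the divergence theorem, the parts of $\nu$ on these two curves are the measures $dz$ and $d\bar z$. They produce the integral in \eqref{eq:contour}.

The rest of $\nu$ is $-2\omega_0\,dX$ on $Y=0$ and $2\omega_1\,dX$ on $Y=1$. Its convolution with $g$ is real, is independent of $X$ and $w$, and has constant Laplacian in $0<Y<1$. It is therefore a polynomial $P(Y)$ there. Finally, both sides of \eqref{eq:contour} are continuous, since the integral is a logarithmic potential with bounded density on regular $C^1$ curves. So the identity holds at every point, including those of $\Gamma$.
\end{proof}

\begin{prop}\label{prop:K}
The set $\cO$ is open and $K\colon\cO\to\cX$ is analytic. It maps bounded subsets of $\cO$ to relatively compact subsets of $\cX$, and each derivative $DK(w)$ is compact.
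\end{prop}
\begin{proof}
Let $\mathcal A$ be the Banach algebra $C([-\pi,\pi]^2;\Cx)$. If $f$ is analytic on an open set $D\subset\R^2$, then $u\mapsto f\circ u$ is analytic on the open set of $u\in\mathcal A$ with values in $D$. Indeed, the Taylor coefficients of $f$ obey uniform Cauchy bounds on the compact range of $u$.

The divided difference $u\mapsto(u(t)-u(s))/(e^{it}-e^{is})$, extended by continuity, is a bounded linear map from $C^1(\T;\Cx)$ to $\mathcal A$. Hence
\[
Q_w(t,s)=e^{-ikz(s)}\,\frac{e^{ikz(t)}-e^{ikz(s)}}{e^{it}-e^{is}}
\]
defines an analytic map $\cX\to\mathcal A$. By \eqref{eq:sym}, $Q_w$ has no zeros exactly when $z$ is injective and $z'$ has no zeros. So $\cO$ is open. For $w\in\cO$, \eqref{eq:g} gives
\begin{equation}\label{eq:split}
g\big(z(t)-z(s)\big)=-\frac1{2\pi}\log|e^{it}-e^{is}|-\frac1{2\pi}\log|Q_w(t,s)|+r\big(z(t)-z(s)\big).
\end{equation}
The first term on the right is independent of $w$, and is the kernel of a bounded operator on $C(\T;\Cx)$. The other two are analytic maps $\cO\to\mathcal A$. So is $g(z(t)-\overline{z(s)})$, because $0<\eta(t)+\eta(s)<2$. Setting $p=z(t)$ in \eqref{eq:contour} now shows that $K$ is analytic.

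When $w$ ranges over a bounded subset of $\cO$, the curves $z$ are uniformly Lipschitz. By Lemma~\ref{lem:loglip} the functions $K(w)$ are then bounded and equicontinuous, so the Arzel\`a--Ascoli theorem applies. Lastly, $DK(w)$ is compact because on the unit ball it is the uniform limit, as $\eps\to0$, of the compact maps $\dot w\mapsto(K(w+\eps\dot w)-K(w))/\eps$.
\end{proof}

It follows that $\cU$ is open and $\cF$ is analytic. The derivative
\begin{equation}\label{eq:DF}
D_\zeta\cF(\zeta,A)(\dot w,\dot\mu)=\bigl(\mu\dot w-DK(w)\dot w+\dot\mu w,\ \ell(\dot w)\bigr)
\end{equation}
is a compact perturbation of $\mu$ times the identity. This verifies hypothesis~\ref{hyp:fred} of Theorem~\ref{thm:abstract}.

\section{Local bifurcation}\label{sec:local}

\subsection{A positive operator}

For $p,q$ in the rectangle $R$ of \eqref{eq:R}, let
\[
G(p,q)=g(p-q)-g(p-\bar q)-g(p+\bar q)+g(p+q).
\]
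This is symmetric in $p$ and $q$, satisfies $-\Delta_pG=\delta_q$ in $R$, and vanishes for $p\in\partial R$ by parity and periodicity. It is thus the Dirichlet Green's function of $R$, and $G>0$ by the maximum principle. Take the imaginary part of \eqref{eq:contour}, and use \eqref{eq:sym} to fold the integral onto $(0,\pi)$. The result is
\begin{equation}\label{eq:V}
\Im B_w(p)=\int_0^\pi G\big(p,z(s)\big)\,\eta'(s)\,ds\qquad\text{for }p\in R.
\end{equation}
In particular, on $(0,\pi)$ we have
\begin{equation}\label{eq:T}
\Im K(w)=T_w\Im w,\qquad\text{where}\quad T_w\phi(t)=\int_0^\pi G\big(z(t),z(s)\big)\,\phi(s)\,ds.
\end{equation}

The kernel of $T_w$ is symmetric, and positive by \eqref{eq:R}. It equals $\kappa(t,s)-\kappa(t,-s)$, where $\kappa(t,s)=g(z(t)-z(s))-g(z(t)-\overline{z(s)})$. By \eqref{eq:split}, it is the sum of a fixed square-integrable function and a function depending continuously on $w$ in the supremum norm. Therefore $T_w$ is a compact self-adjoint operator on $L^2(0,\pi)$, and is norm-continuous in $w\in\cO$. Let $\lambda_1(w)\ge\lambda_2(w)$ be its two highest min--max values. These are also continuous in $w$.

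\begin{lem}\label{lem:perron}
For each $w\in\cO$, the number $\lambda_1(w)$ is a simple positive eigenvalue of $T_w$, with an eigenfunction that is positive almost everywhere. Every other eigenvalue is at most $\lambda_2(w)$, and $\lambda_2(w)<\lambda_1(w)$.
\end{lem}
\begin{proof}
Since the kernel is positive, $\lambda_1=\sup_{\|\phi\|=1}(T_w\phi,\phi)$ is positive, and by compactness it is an eigenvalue. If $\phi=\phi^+-\phi^-$ is a corresponding eigenfunction, then
\[
0\ge(T_w|\phi|,|\phi|)-(T_w\phi,\phi)=4(T_w\phi^+,\phi^-),
\]
so one of $\phi^\pm$ vanishes. Hence $\phi=T_w\phi/\lambda_1$ has one strict sign. No two such functions are orthogonal, so $\lambda_1$ is simple. The remaining claims follow from the min--max principle.
\end{proof}

\subsection{The local curve}

Let
\[
\mu_*=\frac1{\coth kH+\coth k(1-H)}.
\]
The function
\[
v=\mu_*\sin(kX)\,\min\Big\{\frac{\sinh kY}{\sinh kH},\ \frac{\sinh k(1-Y)}{\sinh k(1-H)}\Big\}
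\]
vanishes on $\partial R$ and satisfies $-\Delta v=k\sin(kX)\,\delta(Y-H)$. Representing it by $G$ and setting $Y=H$ gives $T_0\sin=\mu_*\sin$. As $\sin t>0$ on $(0,\pi)$, this eigenfunction is not orthogonal to the one in Lemma~\ref{lem:perron}. Hence $\mu_*=\lambda_1(0)$.

\begin{prop}\label{prop:local}
Hypothesis~\ref{hyp:loc} of Theorem~\ref{thm:abstract} holds with $\zeta_*=(0,\mu_*)$. Moreover, every zero $(\zeta,A)$ of $\cF$ with $\zeta$ sufficiently close to $\zeta_*$ lies on $\Cloc$.
\end{prop}
\begin{proof}
Let $M=\mu_*-DK(0)$. Differentiating \eqref{eq:flat} and \eqref{eq:T} at $w=0$ gives
\[
M\dot w=\mu_*\dot w\ \text{ for real-valued }\dot w,\qquad \Im M\dot w=(\mu_*-T_0)\Im\dot w\ \text{ for all }\dot w\in\cX.
\]
So $M(i\sin)$ is real-valued, and $w_*=\frac12\big(\mu_*^{-1}M(i\sin)-i\sin\big)$ satisfies $Mw_*=0$ and $\ell(w_*)=1$. We claim that
\[
\mathcal L(\dot w,\dot\mu)=\bigl(M\dot w+\dot\mu w_*,\ \ell(\dot w)\bigr)
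\]
is invertible on $\cX\times\R$. Like \eqref{eq:DF} it has index $0$, so suppose that $\mathcal L(\dot w,\dot\mu)=0$. Then $(\mu_*-T_0)\Im\dot w=\frac12\dot\mu\sin$, and pairing with $\sin$ gives $\dot\mu=0$. By simplicity $\Im\dot w$ is a multiple of $\sin$, and this multiple is zero because $\ell(\dot w)=0$. Thus $\dot w$ is real-valued and $\mu_*\dot w=M\dot w=0$, proving the claim.

Consequently $w_*$ spans the kernel of $M$ and is not in its range, which has codimension one. These are the hypotheses of the Crandall--Rabinowitz theorem \cite[Theorem~1.7]{CR} for \eqref{eq:main}. With $\ker\ell$ as the complement of $w_*$, that theorem says that the solutions near $(0,\mu_*)$ with $w\ne0$ are exactly
\[
\tilde\zeta(A)=\bigl(A\tilde w(A),\tilde\mu(A)\bigr),\qquad 0<|A|<\eps,
\]
where $\tilde w$ and $\tilde\mu$ are continuous, $\ell(\tilde w)\equiv1$, $\tilde w(0)=w_*$ and $\tilde\mu(0)=\mu_*$. Those with $A>0$ form $\Cloc$. By \eqref{eq:DF}, the operators $(\dot w,\dot\mu)\mapsto D_\zeta\cF(\tilde\zeta(A),A)(\dot w,\dot\mu/A)$ converge in norm to $\mathcal L$ as $A\to0$. After decreasing $\eps$, they are all invertible.
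\end{proof}

Theorem~\ref{thm:abstract} now applies to \eqref{eq:F}. Adding the starting point $\zeta(0)=(0,\mu_*)$, we obtain a continuous curve
\begin{equation}\label{eq:curve}
\zeta(\tau)=(w(\tau),\mu(\tau)),\qquad 0\le\tau<\infty,
\end{equation}
of solutions to \eqref{eq:main}, with $\ell(w(\tau))>0$ for $\tau>0$.

\section{The nodal property}\label{sec:nodal}

If $(w,\mu)$ solves \eqref{eq:main} and $w\ne0$, then \eqref{eq:T} and \eqref{eq:flat} give
\begin{equation}\label{eq:eigen}
T_w\eta'=\mu\eta',\qquad\eta'\not\equiv0\quad\text{on }(0,\pi).
\end{equation}
We call a solution of \eqref{eq:main} \emph{principal} if $\mu=\lambda_1(w)$.

\begin{lem}\label{lem:principal}
Every solution on the curve \eqref{eq:curve} is principal.
\end{lem}
\begin{proof}
The solution at $\tau=0$ is principal. For $\tau>0$, \eqref{eq:eigen} and Lemma~\ref{lem:perron} show that either $\mu=\lambda_1(w)$ or $\mu\le\lambda_2(w)$. These two conditions define disjoint closed sets which cover $[0,\infty)$. By connectedness the second set is empty.
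\end{proof}

\begin{lem}\label{lem:nodal}
Let $(w,\mu)$ be a principal solution with $w\ne0$ and $\ell(w)\ge0$. Then $V<0$ in $R$ and $\eta'<0$ on $(0,\pi)$. In particular, $(w,\mu)\in\cU$.
\end{lem}
\begin{proof}
By \eqref{eq:eigen} and Lemma~\ref{lem:perron}, $\eta'$ has one strict sign almost everywhere on $(0,\pi)$. This sign is negative because $\ell(w)\ge0$. Now \eqref{eq:V} gives $V<0$ at every point of $R$. Hence $\mu\eta'=V(z)<0$ throughout $(0,\pi)$, and $\ell(w)>0$.
\end{proof}

\section{Compactness and stagnation}\label{sec:compact}

We first show that principal solutions can degenerate only if $\mu\to0$. Recall Osgood's criterion \cite[Chapter~III]{Hartman}: if a vector field has a modulus of continuity $m$ with $\int_0^1d\rho/m(\rho)=\infty$, then each point lies on exactly one trajectory. The modulus in Lemma~\ref{lem:loglip} has this property.

\begin{prop}\label{prop:compact}
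For each $\delta>0$, the set $E_\delta$ of principal solutions with $\mu\ge\delta$ is compact.
\end{prop}
\begin{proof}
Take a sequence $(w_n,\mu_n)\in E_\delta$, with velocity fields $W_n$ as in \eqref{eq:W}. Lemma~\ref{lem:loglip} gives $\|w_n\|\le C/\mu_n\le C/\delta$. The $\mu_n$ are bounded too. Otherwise $\mu_n\to\infty$ along a subsequence, so that $w_n\to0$ and $\mu_n=\lambda_1(w_n)\to\mu_*$, which is absurd.

Since $w_n=K(w_n)/\mu_n$, Proposition~\ref{prop:K} and Lemma~\ref{lem:loglip} let us pass to a subsequence with
\[
\mu_n\to\mu\ge\delta,\qquad w_n\to w\text{ in }\cX,\qquad W_n\to W\text{ uniformly on }\Cx.
\]
The curve $z$ associated with $w$ satisfies $\mu z'=W(z)$ and $0\le\eta\le1$. The field $W$ is horizontal on the walls and inherits the modulus of continuity in Lemma~\ref{lem:loglip}, so its trajectories are unique.

If $z'$ vanished somewhere, then by uniqueness $z$ would be constant. If $z$ took some value twice, it would be periodic. Both contradict $z(t+2\pi)=z(t)+L$. Each wall is a union of trajectories, so if $z$ met a wall we would have $\eta\equiv0$ or $\eta\equiv1$. This contradicts $k\avg{\eta\xi'}=H\in(0,1)$. Hence $w\in\cO$, and then $(w,\mu)\in E_\delta$ by the continuity of $K$ and $\lambda_1$.
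\end{proof}

Next we show that small $\mu$ means near-stagnation, however long the interface may be.

\begin{lem}\label{lem:circ}
Every solution of \eqref{eq:main} satisfies $\inf_\Gamma|W|^2\le\avg{|W\circ z|^2}\le C\mu(1+\mu)$.
\end{lem}
\begin{proof}
We compute the circulation along one period of $\Gamma$ in two ways, first by \eqref{eq:path} and then by Green's formula in one period of $\Omega_0$:
\[
\frac{2\pi}{\mu}\avg{|W\circ z|^2}=\int_{z([0,2\pi])}U\,dX+V\,dY=\int_0^LU(X,0)\,dX+\omega_0LH.
\]
By \eqref{eq:W} and Lemma~\ref{lem:loglip}, $|U|\le\mu/k+C$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:physical}, the curve \eqref{eq:curve} gives solutions of \eqref{eq:euler} that satisfy \ref{main:sym} and have no stagnation point on $\Gamma$. It starts at a shear flow.

\emph{Continuity.} As $\tau\to\tau_0$, the curves $z$ converge in $C^1$, so the vorticities $\omega$ converge almost everywhere. By dominated convergence the fields $W$ converge pointwise. By Lemma~\ref{lem:loglip}, both $W$ and $z'=W(z)/\mu$ are log-Lipschitz uniformly for $\tau$ near $\tau_0$. They therefore converge in $C^{0,\alpha}$ for every $\alpha<1$.

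\emph{Stagnation.} If $N(\tau_n)$ is bounded, then so are $w(\tau_n)$, $\mu(\tau_n)$ and $1/\mu(\tau_n)$. By \eqref{eq:main} and Proposition~\ref{prop:K}, $\zeta(\tau_n)$ then has a convergent subsequence. This excludes alternative~\ref{alt:noncompact} of Theorem~\ref{thm:abstract}, so $N(\tau)\to\infty$.

Suppose that $\mu(\tau_n)\ge\delta>0$ for some $\tau_n\to\infty$. By Lemma~\ref{lem:principal} and Proposition~\ref{prop:compact}, we may assume that $\zeta(\tau_n)\to(w,\mu)\in E_\delta$, where necessarily $\ell(w)\ge0$. If $w\ne0$, then $(w,\mu)\in\cU$ by Lemma~\ref{lem:nodal}, and $A(\tau_n)\to\ell(w)>0$. So $N(\tau_n)$ is bounded, a contradiction. If $w=0$, then $\mu=\lambda_1(0)=\mu_*$. Proposition~\ref{prop:local} then places the curve on $\Cloc$ at $\tau_n$ for all large $n$, contrary to Theorem~\ref{thm:abstract}. We conclude that $\mu(\tau)\to0$, and Lemma~\ref{lem:circ} gives \eqref{eq:stag}.

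\emph{Conformal maps.} A plane domain bounded by two disjoint $C^{1,\alpha}$ Jordan curves is the conformal image of a round annulus, with the outer boundaries corresponding. The map is unique up to rotations and dilations of the annulus. By the Kellogg--Warschawski theorem \cite[Section~3.3]{Pommerenke}, it extends to a $C^1$ diffeomorphism of the closures. Apply this to the image of $\Omega_i$ under $p\mapsto e^{ikp}$ and take logarithms; compare \cite[Section~2.1]{CSV}. We obtain $h_i$ and maps $f_i=\hat X_i+i\hat Y_i$ as in \ref{main:conf}, unique up to translations in $x$, which send the line $y=h_0$ to $\Gamma$. Since $|\nabla\hat Y_i|=|f_i'|$ is continuous, periodic and non-zero on that line, \eqref{eq:old} is positive. It tends to $0$ by \eqref{eq:stag}. This proves \ref{main:conf} and \ref{main:limit}.

\emph{Monotonicity.} Normalise $f_i$ by $f_i(0,h_0)=z(0)$. Uniqueness gives $f_i(-x,y)=-\overline{f_i(x,y)}$. Hence $f_i(x,h_0)=z(\sigma_i(x))$, where $\sigma_i$ is an odd $C^1$ diffeomorphism of $\R$ with $\sigma_i(x+2\pi)=\sigma_i(x)+2\pi$. Such a map has $\sigma_i'>0$ and fixes $0$ and $\pi$. For $\tau>0$, Lemmas~\ref{lem:principal} and~\ref{lem:nodal} now give $V<0$ in $R$ and
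\[
\partial_x\hat Y_i(x,h_0)=\eta'(\sigma_i(x))\,\sigma_i'(x)<0\qquad\text{for }0<x<\pi,
\]
which is \ref{main:mono}.
\end{proof}

\begin{rk}
Some of the branches computed in \cite{DMSW} approach a wall with no evident stagnation on the interface. By Proposition~\ref{prop:compact} and Lemma~\ref{lem:circ}, any sequence of principal solutions whose interfaces approach a wall has $\inf_\Gamma|W|\to0$. This does not conflict with the computations: we obtain no rate in terms of the distance to the wall, and the slowest point of $\Gamma$ need not be the one nearest to it.
\end{rk}

\appendix
\section{Continuity in stronger norms}\label{sec:smooth}

The curve in \cite{DMSW} is constructed in a $C^{2,\alpha}$ space of conformal maps and pulled-back velocities. Although the proof above does not need it, our curve is continuous in this sense as well.

\begin{prop}
Along the curve \eqref{eq:curve}, the numbers $h_i$ depend continuously on $\tau$. After rescaling the strips in $y$ to unit height, so do $f_i-x/k$ and $W\circ f_i$, in $C^{m,\alpha}$ of the closed strip for every $m\ge1$.
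\end{prop}
\begin{proof}
By a theorem of Lanza de Cristoforis and Rossi~\cite{LR}, the single layer potential $\int_\T\log|\gamma(\cdot)-\gamma(s)|\,\phi(s)\,ds\in C^{m,\alpha}(\T)$ depends analytically on the $C^{m,\alpha}$ embedding $\gamma\colon\T\to\Cx$ and the density $\phi\in C^{m-1,\alpha}(\T)$. By \eqref{eq:g} and \eqref{eq:contour}, $B_w\circ z$ is such a potential, with $\gamma=e^{ikz}$ and $\phi=-z'/2\pi$, plus $P(\eta)$ and integrals whose kernels are smooth functions of $(z(t),z(s))$. So if $z$ is continuous in $\tau$ in the $C^{m,\alpha}$ norm, then so is $z'=W(z)/\mu$. By induction from $m=1$, this holds for all $m$.

Locally in $\tau$, the layers are therefore images of fixed smooth layers under periodic diffeomorphisms that vary continuously in every $C^m$. By Schauder theory, solutions of the following uniquely solvable periodic problems for the Laplacian in $\Omega_i$ then vary continuously in every $C^{m,\alpha}$, once pulled back. The functions $U$ and $V$ are harmonic, with $W(z)=\mu z'$ on $\Gamma$, and with $V=0$ and $U_Y=\omega_i$ on the wall. Let also $u$ be the harmonic function equal to $0$ on the lower boundary of $\Omega_i$ and to $1$ on its upper boundary. Then $h_i=2\pi/\int_0^Lu_Y\,dX$, the integral being taken along the wall, and $(f_i^{-1})'=h_i(u_Y+iu_X)$. Together with the normalisation $f_i(0,h_0)=z(0)$, this gives the continuity of $h_i$ and $f_i^{-1}$, and hence that of $f_i$ and $W\circ f_i$.
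\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} D.~M. Ambrose, W.~A. Strauss and J.~D. Wright, \emph{Global bifurcation theory for periodic traveling interfacial gravity-capillary waves}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1081--1101.

\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic Theory of Global Bifurcation}, Princeton University Press, 2003.

\bibitem{CWW} R.~M. Chen, S.~Walsh and M.~H. Wheeler, \emph{Existence and qualitative theory for stratified solitary water waves}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{35} (2018), 517--576.

\bibitem{CSV} A.~Constantin, W.~Strauss and E.~V\u{a}rv\u{a}ruc\u{a}, \emph{Global bifurcation of steady gravity water waves with critical layers}, Acta Math. \textbf{217} (2016), 195--262.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

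\bibitem{Dancer} E.~N. Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. (3) \textbf{27} (1973), 747--765.

\bibitem{DMSW} A.~Doak, K.~Matthies, J.~Sewell and M.~H. Wheeler, \emph{Large-amplitude periodic solutions to the steady Euler equations with piecewise constant vorticity}, arXiv:2506.17002 (2025).

\bibitem{Dritschel} D.~G. Dritschel, \emph{A general theory for two-dimensional vortex interactions}, J. Fluid Mech. \textbf{293} (1995), 269--303.

\bibitem{FMW} Y.~Fan, Y.~Mao and Q.~Wang, \emph{Closed bifurcation loops for periodic gravity waves with two layers of constant vorticity}, arXiv:2611.35612 (2026).

\bibitem{GH} C.~Garc\'ia and S.~V. Haziot, \emph{Global bifurcation for corotating and counter-rotating vortex pairs}, Comm. Math. Phys. \textbf{402} (2023), 1167--1204.

\bibitem{Hartman} P.~Hartman, \emph{Ordinary Differential Equations}, 2nd ed., SIAM, 2002.

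\bibitem{HMW} Z.~Hassainia, N.~Masmoudi and M.~H. Wheeler, \emph{Global bifurcation of rotating vortex patches}, Comm. Pure Appl. Math. \textbf{73} (2020), 1933--1980.

\bibitem{HW} S.~V. Haziot and M.~H. Wheeler, \emph{Large-amplitude steady solitary water waves with constant vorticity}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2110.04901.

\bibitem{HTZ} D.~Huang, J.~Tong and X.~Zheng, \emph{Uniformly rotating vortex patches with 90-degree corners}, arXiv:2608.13134 (2026).

\bibitem{Jentzsch} R.~Jentzsch, \emph{\"Uber Integralgleichungen mit positivem Kern}, J. Reine Angew. Math. \textbf{141} (1912), 235--244.

\bibitem{KN} G.~Keady and J.~Norbury, \emph{On the existence theory for irrotational water waves}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 137--157.

\bibitem{LR} M.~Lanza de Cristoforis and L.~Rossi, \emph{Real analytic dependence of simple and double layer potentials upon perturbation of the support and of the density}, J. Integral Equations Appl. \textbf{16} (2004), 137--174.

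\bibitem{LW} P.~Luzzatto-Fegiz and C.~H.~K. Williamson, \emph{An efficient and general numerical method to compute steady uniform vortices}, J. Comput. Phys. \textbf{230} (2011), 6495--6511.

\bibitem{MSW} K.~Matthies, J.~Sewell and M.~H. Wheeler, \emph{Solitary solutions to the steady Euler equations with piecewise constant vorticity in a channel}, J. Differential Equations \textbf{400} (2024).

\bibitem{Pommerenke} Ch.~Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Yudovich} V.~I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\bibitem{ZHR} N.~J. Zabusky, M.~H. Hughes and K.~V. Roberts, \emph{Contour dynamics for the Euler equations in two dimensions}, J. Comput. Phys. \textbf{30} (1979), 96--106.

\end{thebibliography}

\end{document}
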